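\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\trdeg}{trdeg}
\newenvironment{stat}[1]{\par\medskip{\bf #1.}\slshape}{\par\medskip}

\begin{document}
\begin{center}
{\Large Commutative Rings of Differential Operators\\
with Entire Coefficients Corresponding\\[1mm]
to Cohen--Macaulay Spectral Data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This article associates commutative rings of matrix differential operators with entire coefficients to the following spectral data. Let $Z$ be a reduced irreducible complex projective variety of dimension $n\ge1$. Let $Q$ be an effective ample Cartier divisor on $Z$, possibly singular, reducible or nonreduced. Let $F$ be a torsion-free coherent sheaf of rank $r$ on $Z$. Put
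$$
U=Z\setminus Q,\qquad N=rQ^n,
$$
where $Q^n$ is the self-intersection index, and let $\A$ be the ring of regular functions on the affine variety $U$.

A {\it polar part} is a global section of $\Oo(*Q)/\Oo$. We fix polar parts of the first order
$$
\xi_1,\dots,\xi_n\in H^0(Z,\Oo(Q)/\Oo)=H^0(Q,\Oo_Q(Q))
$$
that have no common zeros on $Q$, and call such a collection {\it admissible}. Admissible collections always exist after $Q$ is replaced by a very ample multiple.

A {\it Baker--Akhiezer function} is a holomorphic section $\psi(p,x)$ of $F$ over $U\times\C^n$ such that, for some integer $k$, the product
$$
\psi\exp(-x_1\xi_1-\dots-x_n\xi_n)
$$
extends to a holomorphic section of $F(kQ)$ near every point of $Q\times\C^n$. Here $\xi_j$ stands for any local representative. These functions form the {\it Baker--Akhiezer module} $M$ over the ring $\D$ of differential operators in $x_1,\dots,x_n$ with entire coefficients. The main theorem determines exactly when this module is free.

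\begin{stat}{Theorem 1}
Let $N\ge2$. The $\D$-module $M$ is free if and only if $F$ is Cohen--Macaulay on $U$. In that case it has a basis $\Psi=(\psi_1,\dots,\psi_N)^\top$, and the equality $L(\lambda)\Psi=\lambda\Psi$ defines a ring embedding
$$
L:\A\to\Mat(N,\D)
$$
into the $(N\times N)$-matrix differential operators with coefficients holomorphic on all of $\C^n$. For each $p\in U$ the map $\ell\mapsto\ell(\Psi(p,x))$ identifies the dual of the fibre $F(p)$ with the space of common eigenfunctions of the operators $L(\lambda)$ with eigenvalues $\lambda(p)$. In particular, the operators have rank $r$.
\end{stat}

The Cohen--Macaulay condition holds, for example, for every vector bundle when $U$ is smooth. Neither general position nor vanishing of cohomology is required. The bound $N\ge2$ is sharp (Section~3). For abelian varieties we obtain the following.

\begin{stat}{Corollary 1}
Let $Y=\{\vartheta=0\}$ be an ample divisor in an abelian variety $X^g$. Let $Z\not\subset Y$ be any irreducible subvariety of dimension $n\ge2$ such that $Z\setminus Y$ is Cohen--Macaulay and $Y$ is smooth at the points of $Q=Z\cap Y$. In general linear coordinates $z$, the polar parts of $\partial_{z_j}\log\vartheta$, $j\le n$, are admissible, and Theorem~1 gives a free module and an embedding $L$ for every vector bundle $F$ on $Z$.
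\end{stat}

The main theorem of Mironov [1] is the case in which $Z$ is a smooth intersection of general translates of $Y$ and $F$ is the restriction of a translation-invariant bundle twisted by a general point of the Picard variety. The coefficients there are analytic in a neighborhood of $0$. Theorem~1 keeps the matrix size and the rank of [1], removes these restrictions, and makes the coefficients entire.

Baker--Akhiezer modules are due to Nakayashiki [2,\,3], who treated $Z=X^g$. Cho, Mironov and Nakayashiki [4] note that the proof of freeness in [1] is incomplete. They prove freeness over operators with meromorphic coefficients for intersections of translates of a smooth principal theta-divisor and $r=1$. We use no result of [1]. Further examples are given in [5] and [6].

The closest earlier result is that of Rothstein [7], from whom we take the admissibility condition. He takes $Q$ reduced and $F$ of rank one and locally free near $Q$, and assumes that
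\begin{equation}\label{acm}
H^i(Z,F(kQ)\otimes\Ll)=0,\qquad 0<i<n,\quad k\in\mathbb Z,
\end{equation}
for a general line bundle $\Ll$ of degree zero. He proves freeness near a general point of an extension of the Picard variety. He also shows that on a Cohen--Macaulay variety (\ref{acm}) can be achieved by twisting $F$ and passing to a high multiple of the class of $Q$.

Condition (\ref{acm}) is a real restriction even in Corollary~1 with $F=\Oo$. Let $X^3$ be the product of an elliptic curve $C_1$ and a principally polarized surface $(X^2,\Theta)$. Take a smooth curve $C_2\in|5\Theta|$, which has genus $26$. Let $Z=C_1\times C_2$ and let $Y$ be a general divisor in twice the product polarization. Then $\chi(\Oo_Z(Q)\otimes\Ll)=2(20-25)<0$, so (\ref{acm}) fails for every $\Ll$. Theorem~1 applies with $N=80$.

For $n=1$ our data belong to Krichever's construction [8], where the basis is chosen according to the order of the pole on $Q$. The papers just discussed also use such bases. This choice is responsible both for conditions like (\ref{acm}) and for the poles of the coefficients. Our basis is in general not adapted to the order of the pole. The price is that it is not explicit and that we claim no periodicity of the coefficients.

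Noether normalization gives trivial embeddings of $\A$ by operators with constant coefficients. The embeddings $L$ are of a different kind.

\begin{stat}{Corollary 2}
Suppose that $Z$ is normal and some $\xi_j$ is not the polar part of a function in $\A$. Then on no open subset of $\C^n$ can $L(\A)$ be conjugated into operators with constant coefficients by an invertible matrix differential operator.
\end{stat}

If $H^1(Z,\Oo)\ne0$, the condition on $\xi_j$ holds for a general collection on a high multiple of $Q$. The analog of the Kadomtsev--Petviashvili hierarchy considered in [1] also has solutions without singularities.

\begin{stat}{Theorem 2}
Let $N\ge2$, let $F$ be Cohen--Macaulay on $U$, and let $\eta_1,\eta_2,\dots$ be arbitrary polar parts. Then $\Psi$ and $L$ can be chosen to depend on times $t_1,t_2,\dots$, finitely many of which are nonzero, so that $\Psi$ has the exponential factor $\exp(\sum x_j\xi_j+\sum t_\alpha\eta_\alpha)$ along $Q$ and $\partial_{t_\alpha}\Psi=T_\alpha\Psi$. Here $T_\alpha$ are $(N\times N)$-matrix differential operators in $x_1,\dots,x_n$, and
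$$
[\partial_{t_\alpha}-T_\alpha,\partial_{t_\beta}-T_\beta]=0,\qquad
[\partial_{t_\alpha}-T_\alpha,L(\lambda)]=0.
$$
All coefficients are entire functions of $x$ and of any finite set of times.
\end{stat}

In Section~2 we prove that stably free $\D$-modules of rank at least two are free (Theorem~3). For Weyl algebras this is Stafford's theorem [9]; see [10] for other coefficient rings and [11] for recent related results. Those rings are Noetherian and simple. Our ring is not Noetherian, and it is not simple when times are present. The proof starts from Gromov's idea of counting jets to invert generic underdetermined operators [12, 2.3.8].

In Section~3 we show that $M$ is projective exactly when $F$ is Cohen--Macaulay on $U$, and that it is then stably free (Theorem~4). A link between the Cohen--Macaulay property and projective modules over differential operators was found for cuspidal varieties by Ben-Zvi and Nevins [13]. Theorems~1 and~2 follow from Theorems~3 and~4.

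\section{Differential Operators with Entire Coefficients}

In this section we prove a cancellation theorem. Lemma~1 provides constants that are general at all prime ideals of the coefficient ring at once. Lemma~2 provides a formal solution of every consistent system.

To allow for times, fix $m\ge n$. From now on
$$
R=\Oo(\C^m),\qquad \D=R[\partial_1,\dots,\partial_n],\qquad \partial_j=\partial_{x_j}.
$$
Modules are left modules. For a prime ideal $\p\subset R$ we write $K$ for the field of fractions of $R/\p$ and $\bar f$ for the image of $f$ in $K$.

\begin{stat}{Theorem 3}
If $P\oplus\D^s\cong\D^{N+s}$ and $N\ge2$, then $P\cong\D^N$.
\end{stat}

We use two classical results. Hironaka's theorem (see [14]) says that a nonzero coherent ideal on a complex manifold becomes locally generated by a monomial after pullback by a proper surjective holomorphic map from a manifold of the same dimension; we need this only locally on the base. The Brian\c con--Skoda theorem [15] says that if holomorphic germs in $m$ variables satisfy $|g|\le C\max|f_i|$, then $g^m$ lies in the ideal generated by the $f_i$. The first half of the next proof is in the spirit of Teissier's idealistic Bertini theorem.

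\begin{stat}{Lemma 1}
Let $R_1\subset R$ be a countable subring and $e\ge1$. There is $\gamma\in\C^e$ such that, for every prime ideal $\p\subset R$,
$$
\trdeg_{K_1}K_1(\gamma)\ge e-m,
$$
where $K_1\subset K$ is the subfield generated by the image of $R_1$.
\end{stat}

{\sc Proof.} We may assume $e>m$. Take $f_0,\dots,f_m\in R_1[w_1,\dots,w_e]$, not all zero, and a minor $\Delta$ of order $m+1$ of the matrix $(\partial f_i/\partial w_j)$. We claim that for almost all $\gamma$
\begin{equation}\label{bs}
\Delta(x,\gamma)^m\in Rf_0(x,\gamma)+\dots+Rf_m(x,\gamma).
\end{equation}

Cover $\C^m\times\C^e$ by countably many open sets over which there is a map $\pi$ as in Hironaka's theorem for the ideal $(f_0,\dots,f_m)$. Cover the sources by countably many charts in which the pulled-back ideal is generated by a monomial. By Sard's theorem almost every $\gamma$ is a regular value of $w\circ\pi$ on every coordinate subspace of every chart, including the chart itself.

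Near a point over such a $\gamma$ there are therefore coordinates $(s_1,\dots,s_m,w)$ in which the ideal is generated by a monomial $\sigma$ in $s$ alone. Differentiating $f_i\circ\pi\in(\sigma)$ with respect to $w_j$ at constant $s$ gives
$$
\frac{\partial f_i}{\partial w_j}\circ\pi\equiv
-\sum_{l=1}^m\Bigl(\frac{\partial f_i}{\partial x_l}\circ\pi\Bigr)
\frac{\partial(x_l\circ\pi)}{\partial w_j}\pmod\sigma.
$$
The matrix on the right has rank at most $m$, so $\Delta\circ\pi\in(\sigma)$. Since $\pi$ is proper and surjective, $|\Delta|\le C\max|f_i|$ near each point $(x,\gamma)$. The Brian\c con--Skoda theorem gives (\ref{bs}) for germs at every $x$, and Cartan's Theorem~B gives it globally.

Choose $\gamma$ satisfying (\ref{bs}) for all the countably many choices of $f_i$ and $\Delta$. Suppose that $\trdeg_{K_1}K_1(\gamma)<e-m$ for some $\p$. Then the ideal of relations of $\gamma$ in $K_1[w]$ has height at least $m+1$. As the characteristic is zero, it contains $m+1$ polynomials with a Jacobian minor nonzero at $\gamma$. Clear denominators and lift them to $R_1[w]$. We get $f_i(x,\gamma)\in\p$ and $\Delta(x,\gamma)\notin\p$, contrary to (\ref{bs}). \hfill$\Box$

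\medskip
For a prime $\p$, the Taylor expansion
$$
f\mapsto\hat f=\sum_\alpha\overline{\partial^\alpha f}\,\varepsilon^\alpha/\alpha!
\in K[[\varepsilon]],\qquad \varepsilon=(\varepsilon_1,\dots,\varepsilon_n),
$$
extends to a homomorphism $\D\to K[[\varepsilon]][\partial_\varepsilon]$. Let $\m$ be the maximal ideal of $K[[\varepsilon]]$. A formal submanifold $S$ is given by $z_1=\dots=z_q=0$, where $z_1,\dots,z_q,y_1,\dots,y_{n-q}$ generate $\m$ and $0\le q\le n$. Its module of delta-functions is
$$
E_S=K[[y]][\zeta_1,\dots,\zeta_q].
$$
Here $y_j$ and $\partial_{y_j}$ act in the usual way, $\partial_{z_i}$ acts as $\zeta_i$, and $z_i$ acts as $-\partial/\partial\zeta_i$. Through the Taylor expansion $E_S$ is a $\D$-module.

The module $E_S$ is the local cohomology $H^q_{(z)}(K[[\varepsilon]])$, with $1$ corresponding to the class of $1/(z_1\cdots z_q)$. Hence up to isomorphism it depends only on $S$ and not on the coordinates. The same holds for the subspace $E(k)$ of elements of degree at most $k$ in $\zeta$, which is the annihilator of $(z)^{k+1}$.

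Call $v\in E(k)$ {\it regular of degree $k$} if $v\notin E(k-1)+\m E(k)$. In any coordinates as above, this means that the part of $v$ of degree $k$ in $\zeta$ does not vanish at $y=0$. For $q=0$ it means that $k=0$ and $v$ is a unit of $K[[\varepsilon]]$.

\begin{stat}{Lemma 2}
For every nonzero cyclic module $P=\D v$ there are a prime $\p$, a formal submanifold $S$, and a $\D$-homomorphism $P\to E_S$ that takes $v$ to a regular element.
\end{stat}

{\sc Proof.} Let $\p$ be minimal among the primes containing the annihilator of $v$ in $R$. Replace $P$ by its localization at $\p$, in which $v\ne0$. Let $\n$ be the maximal ideal of $R_\p$. Every $f\in\n$ has a power that kills $v$. Since $f^{j+l}a\in R_\p[\partial]f^j$ for every operator $a$ of order $l$, the element $f$ acts locally nilpotently on $P$.

Choose $z_1,\dots,z_q\in\n$ whose gradients modulo $\n$ form a basis of the subspace of $K^n$ spanned by the gradients of all elements of $\n$. Choose $y_1,\dots,y_{n-q}$ among $x_1,\dots,x_n$ so that the Jacobian matrix of $(z,y)$ is invertible over $R_\p$. Let $\partial_{z_i},\partial_{y_j}\in\sum R_\p\partial_l$ be the dual derivations. They commute, because their commutators lie in $\sum R_\p\partial_l$ and kill $z$ and $y$. By the choice of $z$ we have $\partial_{y_j}\n\subset\n$.

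As the $z_i$ act locally nilpotently, Kashiwara's lemma (see [16, \S1.6]), applied to the Weyl algebra $\C[z,\partial_z]$, gives
$$
P=\bigoplus_\beta\partial_z^\beta P_0,\qquad P_0=\{w\in P: z_1w=\dots=z_qw=0\},
$$
with each $\partial_z^\beta$ injective on $P_0$. Write $v=\sum\partial_z^\beta v_\beta$ with $v_\beta\in P_0$. For $f\in R_\p$ and $w\in P_0$ we have
\begin{equation}\label{leib}
f\partial_z^\beta w=\sum_{\alpha\le\beta}(-1)^{|\alpha|}\binom\beta\alpha
\partial_z^{\beta-\alpha}\bigl((\partial_z^\alpha f)w\bigr).
\end{equation}
It follows that the finitely many $v_\beta$ generate $P_0$ over $R_\p[\partial_y]$.

We claim that some $v_\beta$ is not in $\n P_0$. Otherwise the column $\mathbf v=(v_\beta)$ satisfies $\mathbf v=G\mathbf v$, where $G$ is a matrix of operators in $\partial_y$, of order at most $l$ say, with coefficients in $\n$. Let $\mathfrak a\subset\n$ be the ideal generated by the $y$-derivatives of order at most $2l$ of these coefficients. It is finitely generated, so $\mathfrak a^j\mathbf v=0$ for large $j$.

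Write $G^{2j}$ with its coefficients to the right of the derivations. Each coefficient is a sum of products of $2j$ derivatives of coefficients of $G$, with at most $2jl$ differentiations in each product. At least $j$ factors of such a product lie in $\mathfrak a$. Hence $\mathbf v=G^{2j}\mathbf v=0$, a contradiction.

Let $k$ be the largest $|\beta|$ with $v_\beta\notin\n P_0$. Choose a $K$-linear form $\ell$ on $P_0/\n P_0$ that is nonzero on some $v_\beta$ with $|\beta|=k$. Take $\hat z_i$ and $\hat y_j-\bar y_j$ as formal coordinates, denote them again by $z$ and $y$, and define $P\to E_S$ by
$$
\partial_z^\beta w\mapsto\zeta^\beta\sum_\alpha\ell(\partial_y^\alpha w)\,y^\alpha/\alpha!,
\qquad w\in P_0.
$$
This map commutes with $\partial_z$ and $\partial_y$. By (\ref{leib}) and the Leibniz rule it carries multiplication by $f$ to the action of $\hat f$. So it is $\D$-linear. It kills $\partial_z^\beta\n P_0$, since $\n P_0$ is stable under $\partial_y$. Thus the image of $v$ is regular of degree $k$. \hfill$\Box$

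\medskip
{\sc Proof of Theorem 3.} By induction it suffices to take $s=1$. Then $P$ is the kernel of a map $\D^{N+1}\to\D$, $(c_i)\mapsto\sum_{i=0}^Nc_ia_i$, where $\sum b_ia_i=1$ for some $b_i\in\D$. Adding a left multiple of one $a_i$ to another does not change the kernel up to isomorphism.

We shall use these operations to reach $\D a_1+\dots+\D a_N=\D$. Further operations then give $a_0=1$ and $a_1=\dots=a_N=0$, so that the kernel is $\D^N$.

\smallskip
{\it Step 1. Preparation of $a_0$.} Put $g_i=a_i(1)\in R$ and let $\rho_0$ bound the orders of the $b_i$. Since $\sum b_i(g_i)=1$, at every prime some $\hat g_i$ is not in $\m^{\rho_0+1}$.

Replace $a_0$ by $a_0+\sum_{i\ge1}\varphi_ia_i$, where the $\varphi_i$ are polynomials in $x_1$ of degree at most $m$. Choose their $e=N(m+1)$ coefficients $\gamma$ by Lemma~1, with $R_1$ generated by $x_1$ and all derivatives of the $g_i$. We claim that at every prime
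$$
\hat g_0+\sum_{i\ge1}\hat\varphi_i\hat g_i\notin\m^{\rho_0+m+1}.
$$
If this fails, then $\hat g_i\notin\m^{\rho_0+1}$ for some $i\ge1$. For this $i$ the series $(\bar x_1+\varepsilon_1)^j\hat g_i$, $0\le j\le m$, are linearly independent modulo $\m^{\rho_0+m+1}$. So $\gamma$ satisfies $m+1$ independent affine equations over $K_1$, contrary to Lemma~1.

After changing the $b_i$ accordingly, we fix $\rho\ge1$ such that all $a_i$ and $b_i$ have order at most $\rho$ and
\begin{equation}\label{mult}
\widehat{a_0(1)}\notin\m^{\rho+1}\quad\mbox{at every prime of }R.
\end{equation}

{\it Step 2. The system.} Let $\nu(d)$ be the number of pairs $(j,\alpha)$ in $\mathbb Z_{\ge0}\times\mathbb Z_{\ge0}^{n-1}$ with $2j+|\alpha|\le d$. It is asymptotic to $d^n/(2\,n!)$. Choose $d>8\rho$, and then $d'\ge d$, so that
\begin{gather}
\nu(d)>m+n(3d+1)^{n-1}+5\rho(2d)^{n-1},\label{d1}\\
2\binom{d'+n}{n}>m+\binom{d'+d+\rho+n}{n}.\label{d2}
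\end{gather}
For $i=1,2$ put
$$
\mu_i=\sum_{|\alpha|\le d',\ |\beta|\le d}\gamma_{i\alpha\beta}\,x^\alpha\partial^\beta,
\qquad \alpha,\beta\in\mathbb Z_{\ge0}^n.
$$
Choose the new vector $\gamma\in\C^e$ of all these coefficients by Lemma~1, with $R_1$ now generated by $x_1,\dots,x_n$ and all derivatives of the coefficients of the $a_i$. It suffices to prove that the left ideal generated by
$$
a_1-\mu_1a_0,\quad a_2-\mu_2a_0,\quad a_3,\dots,a_N
$$
is $\D$.

Suppose that it is not. Let $u$ be the class of $1$ in the quotient and $v=a_0u$. Then
\begin{equation}\label{sys}
a_0u=v,\quad a_1u=\mu_1v,\quad a_2u=\mu_2v,\quad
u=(b_0+b_1\mu_1+b_2\mu_2)v.
\end{equation}
In particular, $v$ generates the quotient. By Lemma~2, (\ref{sys}) has a solution $u,v\in E_S$ with $v$ regular of some degree $k$.

We regard the two middle equations as affine equations for $\gamma$. We shall find a field $K_1\subset K_2\subset K$ over which they give more than $m+\trdeg_{K_1}K_2$ independent equations. This implies $\trdeg_{K_1}K_1(\gamma)<e-m$, contrary to the choice of $\gamma$.

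\smallskip
{\it Step 3. The case $q=0$.} Let $K_2$ be generated over $K_1$ by the coefficients of $u$ of degree at most $d'+d+\rho$. It contains the coefficients of $v=a_0u$ of degree at most $d'+d$. Hence the equations $\mu_iv\equiv a_iu\pmod{\m^{d'+1}}$, $i=1,2$, are defined over $K_2$. Since $v$ is a unit, the terms with $\beta=0$ show that their rank is $2\binom{d'+n}{n}$. By (\ref{d2}) this is enough.

\smallskip
{\it Step 4. The case $q\ge1$.} After a renumbering of the variables, $S$ is a graph $\varepsilon'=h(\varepsilon'')$, where $\varepsilon'$ consists of $q$ variables. We use the coordinates
$$
y=\varepsilon'',\qquad z=G(\varepsilon'-h(\varepsilon'')),\qquad G\in GL_q(\mathbb Q).
$$
As $v$ is regular, we can choose $G$ so that the monomial $\zeta_1^k$ occurs in $v$.

Give $\zeta_1$ weight $-2$, the variables $\zeta'=(\zeta_2,\dots,\zeta_q)$ weight $-1$, and the $y_j$ weight $1$. Each coordinate raises the weight by $1$ or $2$, and each derivation lowers it by $1$ or $2$. The monomials of $E(l)$ are
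$$
y^\alpha\zeta'^\beta\zeta_1^{\,l-j-|\beta|},\quad 0\le j\le l-|\beta|,
\qquad\mbox{of weight}\quad -2l+2j+|\alpha|+|\beta|.
$$
Let $W(l,J)$ be the span of those of weight at most $-2l+J$. For $l\ge J$ its dimension is $\nu(J)$. By the last equation in (\ref{sys}), $u\in E(k+d+\rho)$. Discarding the terms of higher weight, we obtain truncations
$$
[v]\in W(k,d),\qquad [u]\in W(k+d+\rho,d+4\rho).
$$
Thus $[u]$ consists of the terms of $u$ of weight at most $\omega_0=-2k-d+2\rho$.

Compare the coefficients of the monomials of $W(k+d,d)$ in $\mu_iv=a_iu$, $i=1,2$. These monomials have weight at most $-2k-d$, so only $[v]$ and $[u]$ enter.

The resulting $2\nu(d)$ equations for $\gamma$ are independent. Indeed, $v$ is a nonzero multiple of $\zeta_1^k$ plus terms of higher weight. Therefore the truncations of
$$
y^\alpha\partial_{z'}^\beta\partial_{z_1}^{\,d-j-|\beta|}v,\qquad 2j+|\alpha|+|\beta|\le d,
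$$
form a basis of $W(k+d,d)$. Since $d'\ge d$, each of these operators is a $K$-linear combination of the operators $x^\alpha\partial^\beta$ of Step~2, up to an operator of order at most $d$ with coefficients in $\m^{d+1}$. The latter takes $v$ to terms of weight greater than $-2k-d$.

Let $K_1'$ be generated over $K_1$ by the coefficients of $h$ of degree at most $3d$. There are at most $n(3d+1)^{n-1}$ of them. Write the operators $a_i$ and $x^\alpha\partial^\beta$, $|\beta|\le d$, in the coordinates $(z,y)$. The Taylor coefficients of degree at most $2d$ of their coefficients lie in $K_1'$. Those of higher degree affect neither the equations above nor the terms of weight at most $\omega_0+2\rho$ in $a_0u'$ for $u'\in E(k+d+\rho)$, because $d>8\rho$. In particular, our $2\nu(d)$ equations are defined over the field $K_2$ generated over $K_1'$ by the coefficients of $[v]$ and $[u]$.

The element $[v]$ has $\nu(d)$ coefficients. We show that the equation $a_0u=v$ leaves much less freedom for $[u]$. Order the exponent vectors $\kappa\in\mathbb Z^n$ of monomials in $(\zeta,y)$ first by weight and then lexicographically.

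A term $z^\alpha y^{\alpha'}\partial_z^\beta\partial_y^{\beta'}$ of $a_0$ shifts $\kappa$ by a fixed vector of weight at least $|\alpha|+|\alpha'|-2\rho$. It also multiplies the monomial by a polynomial in $\kappa$ of degree $|\alpha|+|\beta'|$. Let $\sigma$ be the least shift that occurs in $a_0$, and let $\omega$ be its weight. By (\ref{mult}), $\omega\le2\rho$, so the terms with shift $\sigma$ have $|\alpha|\le4\rho$. Their sum acts with a multiplier $b(\kappa)$, where $b$ is a polynomial of degree at most $5\rho$. We have $b\ne0$, because the Weyl algebra acts faithfully on $K[\zeta,y]$.

Let $V\subset W(k+d+\rho,d+4\rho)$ consist of the $u'$ such that $a_0u'$ has no terms of weight at most $\omega_0+\omega$. This subspace is defined over $K_1'$. It contains $[u]$, since $a_0(u-[u])$ has no such terms and all terms of $a_0u=v$ have weight at least $-2k>\omega_0+\omega$.

If $\kappa$ is the least exponent of a nonzero $u'\in V$, then $b(\kappa)=0$; otherwise the exponent $\kappa+\sigma$ would occur in $a_0u'$. Each component of $\kappa$ ranges over a set of at most $d+4\rho+1\le2d$ integers. On such a grid $b$ has at most $5\rho(2d)^{n-1}$ zeros. Hence $\dim V\le5\rho(2d)^{n-1}$.

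Altogether, by (\ref{d1}),
$$
\trdeg_{K_1}K_2\le n(3d+1)^{n-1}+\nu(d)+5\rho(2d)^{n-1}<2\nu(d)-m.
$$
This is the required contradiction. \hfill$\Box$

\section{Commuting Operators}

In this section we find when the Baker--Akhiezer module is projective. Lemma~4 describes it over $\D$, Lemma~5 describes it over $R\otimes\A$, and Lemma~6 compares the two descriptions. We then derive the results of Section~1.

Add arbitrary polar parts $\xi_{n+1},\dots,\xi_m$ to the admissible collection. Cover $Z$ by open sets $V_a$ on which the $\xi_j$ have representatives $\xi_{ja}$. Let $\Ll$ be the line bundle on $Z\times\C^m$ whose sections are the collections $\varphi_a$ with
$$
\varphi_a\exp\sum_{j=1}^mx_j\xi_{ja}=\varphi_b\exp\sum_{j=1}^mx_j\xi_{jb}.
$$
Let $\Ll_x$ be its restriction to $Z\times\{x\}$. We denote sheaves on $Z$ and their analytic pullbacks by the same letter, and put
$$
M(k)=H^0(Z\times\C^m,F(kQ)\otimes\Ll),\qquad M=\bigcup_kM(k).
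$$

We identify $(\varphi_a)$ with the section $\psi=\varphi_a\exp\sum x_j\xi_{ja}$ of $F$ over $U\times\C^m$. The rings $\D$ and $\A$ act on $M$, and their actions commute. For $j\le n$ the derivation $\partial_j$ takes $\varphi_a$ to $\partial_j\varphi_a+\xi_{ja}\varphi_a$, and so maps $M(k)$ to $M(k+1)$. For $m=n$ we recover the module of Section~1.

\begin{stat}{Theorem 4}
The $\D$-module $M$ is projective if and only if $F$ is Cohen--Macaulay on $U$. In that case $M\oplus\D^s\cong\D^{N+s}$ for some $s$, and $M\cong\D^N$ if $N\ge2$.
\end{stat}

The proof rests on four lemmas.

\begin{stat}{Lemma 3}
Let $G$ be a coherent sheaf on $Z$ and $j\in\mathbb Z$. For all large $k$ the sheaf $G(kQ)\otimes\Ll^j$ on $Z\times\C^m$ has no higher cohomology. Its sections form a free $R$-module of rank $\chi(G(kQ))$, whose fibre at $x$ is $H^0(Z,G(kQ)\otimes\Ll_x^j)$.
\end{stat}

{\sc Proof.} Fujita's theorem [17, Theorem 1.4.35] gives $k_0$ such that $G(kQ)\otimes\mathcal N$ has no higher cohomology for all $k\ge k_0$ and all nef line bundles $\mathcal N$. The bundles $\Ll_x^j$ are topologically trivial, hence nef. By Grauert's base change theorem the higher direct images on $\C^m$ vanish, and the direct image is a vector bundle with the stated fibres. It is trivial by the Oka--Grauert principle [18], and its rank is found at $x=0$. The vanishing of cohomology follows from Theorem~B. \hfill$\Box$

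\medskip
We recall the Spencer complex. Let $B$ be a $\C$-algebra and $\mathcal S=B[\tau_1,\dots,\tau_n]$, where the $\tau_j$ commute, $[\tau_j,B]\subset B$, and the monomials in $\tau$ form a basis over $B$ on either side. For an $\mathcal S$-module $P$, the maps
$$
\delta_j(a\otimes w)=a\tau_j\otimes w-a\otimes\tau_jw
$$
are commuting endomorphisms of the $\mathcal S$-module $\mathcal S\otimes_BP=\C[\tau]\otimes P$. Their Koszul complex
\begin{equation}\label{sp}
\mathcal S\otimes_BP\otimes\Lambda^\bullet\C^n
\end{equation}
is a resolution of $P$, since $\delta_j$ equals $\tau_j\otimes1$ up to a term that preserves the degree in the first factor.

\begin{stat}{Lemma 4}
For large $k$ the module $M$ has a resolution by the finitely generated free $\D$-modules
$$
C_i(k)=\D\otimes_RM(k-i)\otimes\Lambda^i\C^n,\qquad 0\le i\le n.
$$
The alternating sum of their ranks is $N$.
\end{stat}

{\sc Proof.} The $C_\bullet(k)$ are subcomplexes that exhaust the resolution (\ref{sp}) for $B=R$, $\mathcal S=\D$, $P=M$. So it suffices to show that $C_\bullet(k)/C_\bullet(k-1)$ is exact for all large $k$.

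Put $G=F\otimes\Oo_Q$. The Koszul complex of $\xi_1,\dots,\xi_n$ with terms $G((k-i)Q)\otimes\Ll\otimes\Lambda^i\C^n$ is exact, because the $\xi_j$ have no common zeros. By Lemma~3, for large $k$ its complex of global sections is exact and has the terms
$$
\bigl(M(k-i)/M(k-i-1)\bigr)\otimes\Lambda^i\C^n.
$$
On these quotients $\partial_j$ acts as $\xi_j$. Applying the exact functor $\D\otimes_R-$, we get $C_\bullet(k)/C_\bullet(k-1)$ up to the sign of the differential.

By Lemma~3 the alternating sum of the ranks is the $n$th difference of the polynomial $\chi(F(kQ))=rQ^nk^n/n!+\cdots$. This difference equals $N$. \hfill$\Box$

\medskip
Let $\Gamma$ be the $\A$-module of algebraic sections of $F$ over $U$.

\begin{stat}{Lemma 5}
For some $k$ there are finitely many global sections $e_i$ of $\Ll(kQ)$ and $e_i^*$ of $\Ll^{-1}(kQ)$ with $\sum e_ie_i^*=1$. Each of the $R\otimes\A$-modules $M$ and $R\otimes\Gamma$ is a direct summand of a finite sum of copies of the other.
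\end{stat}

{\sc Proof.} By Fujita's theorem, for large $l$ all the bundles $\Ll_x(lQ)$ are $0$-regular with respect to a fixed very ample multiple of $Q$. Hence they are generated by global sections. By Lemma~3 a basis $e_i$ of the sections of $\Ll(lQ)$ has no common zeros.

The Koszul complex of the $e_i$, twisted by $\Oo(l'Q)$, is therefore exact. Its terms are sums of copies of $\Ll^{-j}((l'-jl)Q)$. For large $l'$ it stays exact on global sections by Lemma~3. So the section $1$ of $\Oo(l'Q)$ has the form $\sum e_ie_i^*$.

The union over $k$ of the spaces $H^0(Z\times\C^m,F(kQ))$ is $R\otimes\Gamma$. The maps $\psi\mapsto(e_i^*\psi)$ and $(g_i)\mapsto\sum e_ig_i$ exhibit $M$ as a summand of a sum of copies of $R\otimes\Gamma$. Exchanging $e_i$ and $e_i^*$ gives the other assertion. \hfill$\Box$

\medskip
The last lemma is a form of the standard change of rings formula.

\begin{stat}{Lemma 6}
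Let $B$, $\mathcal S$ and $P$ be as in (\ref{sp}). If the functors $\Ext^i_B(P,-)$ commute with direct sums, then
$\Ext_{\mathcal S}^{n+i}(P,\mathcal S)\cong\Ext_B^i(P,B)$
as vector spaces for all $i$.
\end{stat}

{\sc Proof.} Take a free resolution $P_\bullet$ of $P$ over $\mathcal S$. It is also free over $B$. Applying (\ref{sp}) to each term gives another free resolution over $\mathcal S$. Hence $\Ext_{\mathcal S}(P,\mathcal S)$ is computed by the Koszul cochain complex of the commuting endomorphisms
$$
(\delta_j^*\varphi)(w)=\tau_j\varphi(w)-\varphi(\tau_jw)
$$
of the complex $\Hom_B(P_\bullet,\mathcal S)$.

By hypothesis this complex is quasi-isomorphic to its subcomplex $\bigoplus_\alpha\Hom_B(P_\bullet,B\tau^\alpha)$. On the subcomplex, $\delta_j^*$ replaces $\tau^\alpha$ by $\tau^\alpha\tau_j$, up to a term that preserves $\alpha$. So the subcomplex is $\C[\delta^*]\otimes\Hom_B(P_\bullet,B)$. Its Koszul complex is quasi-isomorphic to $\Hom_B(P_\bullet,B)$ shifted by $n$. \hfill$\Box$

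\medskip
{\sc Proof of Theorem 4.} Choose a Noether normalization $\A_0=\C[f_1,\dots,f_n]\subset\A$. The sheaf $F$ is Cohen--Macaulay on $U$ exactly when $\Gamma$ is projective over $\A_0$, that is, when $\Ext^i_{\A_0}(\Gamma,\A_0)=0$ for $i>0$.

The ring $\mathcal S=\D\otimes\A_0$ acts on $M$. It has the form required in Lemma~6 in two ways: over $\D$ with $\tau_j=f_j$, and over $B=R\otimes\A_0$ with $\tau_j=\partial_j$. The hypothesis on direct sums holds over $\D$ by Lemma~4. It holds over $B$ by Lemma~5, since $R\otimes\Gamma$ has a resolution by finitely generated free $B$-modules. Therefore
$$
\Ext^i_\D(M,\D)\cong\Ext^{n+i}_{\mathcal S}(M,\mathcal S)\cong\Ext^i_B(M,B).
$$
By Lemma~5 the last group vanishes if and only if
$$
\Ext^i_B(R\otimes\Gamma,B)=R\otimes\Ext^i_{\A_0}(\Gamma,\A_0)
$$
vanishes. Thus $F$ is Cohen--Macaulay on $U$ if and only if $\Ext^i_\D(M,\D)=0$ for all $i>0$.

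This vanishing holds if $M$ is projective. Conversely, assume the vanishing and take a resolution $C_\bullet$ of $M$ of length $j\ge1$ by finitely generated projective modules. Then $\Ext^j_\D(M,C_j)=0$, so $C_j\to C_{j-1}$ splits and the resolution can be shortened. Starting from Lemma~4, we conclude that $M$ is projective.

The resolution of Lemma~4 then splits, and
$$
M\oplus\bigoplus_{i\ \rm odd}C_i(k)\cong\bigoplus_{i\ \rm even}C_i(k).
$$
Hence $M\oplus\D^s\cong\D^{N+s}$. For $N\ge2$ apply Theorem~3. \hfill$\Box$

\medskip
{\sc Proof of Theorem 1.} Take $m=n$. Theorem~4 gives the criterion and the basis $\Psi$. The matrix $L(\lambda)$ exists and is unique. Since $\A$ commutes with $\D$, the map $L$ is a ring homomorphism.

Let $\m_p\subset\A$ be the ideal of a point $p\in U$. Evaluation at $p$ is a $\D$-linear map $M\to R\otimes F(p)$. It is onto, because $\sum e_i^*(p,x)e_ig$ is sent to $g(p)$ for every $g\in R\otimes\Gamma$. If $\psi$ is in the kernel, then $e_i^*\psi\in R\otimes\m_p\Gamma$, and so $\psi=\sum e_i(e_i^*\psi)\in\m_pM$. Thus $M/\m_pM=R\otimes F(p)$.

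A column $\varphi$ of holomorphic germs at a point $x_0$ satisfies $L(\lambda)\varphi=\lambda(p)\varphi$ for all $\lambda$ exactly when $\Psi\mapsto\varphi$ defines a $\D$-homomorphism $M/\m_pM\to\Oo_{x_0}$. As $\Hom_\D(R,\Oo_{x_0})=\C$, these homomorphisms correspond bijectively to the linear forms on $F(p)$. This describes the eigenfunctions. Since $F(p)\ne0$, the equality $L(\lambda)=0$ forces $\lambda(p)=0$ for all $p$. So $L$ is injective. \hfill$\Box$

\medskip
The theorem fails for $N=1$. Let $Z$ be an elliptic curve, $Q$ a point and $F=\Oo$, and suppose that one element $\psi$ is a basis of $M$. If the pole of $\psi$ has order exactly $k$, then that of $\partial_1^i\psi$ has order exactly $k+i$. The conclusion of Lemma~3 holds here for every $M(j)$ with $j\ge1$, and $M(j)$ has rank $j$. So $k=1$, and $\psi,\partial_1\psi$ form a basis of $M(2)$ over $R$.

Now $\psi(p,0)$ is an elliptic function with at most one simple pole, hence a constant. Thus the leading coefficient of $\psi$ at $Q$ vanishes at $x=0$, and so does that of $\partial_1\psi$. Then no elliptic function has a double pole at $Q$ and no other poles, which is absurd.

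\medskip
{\sc Proof of Corollary 1.} The functions $\partial_{z_j}\log\vartheta$, $j\le g$, change by constants under translation by periods. So they define sections of $\Oo_Q(Q)$. These have no common zeros, since $Y$ is smooth along $Q$. As $\dim Q=n-1$, the same holds for $n$ general linear combinations of them.

These combinations define a finite map $Q\to\mathbb P^{n-1}$ of degree $Q^n$. An abelian variety contains no rational subvariety of positive dimension, so $Q^n\ge2$. Hence Theorem~1 applies. \hfill$\Box$

\medskip
In the setting of [1] no change of coordinates is needed. The Gauss map of a smooth ample divisor $Y$ is finite, so the set $\vartheta=\partial_{z_1}\vartheta=\dots=\partial_{z_n}\vartheta=0$ has dimension less than $g-n$. It therefore misses the intersection of $g-n$ general translates of $Y$. Take $m=g$ and $\xi_j=-s^{-1}\partial_{z_j}\log\vartheta$, where $s$ is the degree of $\vartheta$. The module of [1] is obtained from $M$ by extending scalars from $R$ to germs at $0$, so it is free by Theorem~4.

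\medskip
{\sc Proof of Corollary 2.} Let $\m_x\subset R$ be the ideal of $x\in\C^n$. The space $M/\m_xM$ is $(\D/\m_x\D)^N=\C[\partial]^N$, and $\lambda$ acts on it by right multiplication by $L(\lambda)$. Suppose that $L(\A)$ is conjugate to constant coefficients near $x_0$. Then the $\A$-modules $M/\m_xM$ are isomorphic for all $x$ near $x_0$. By Lemma~3, the algebraic sheaves $F\otimes\Ll_x$ are then isomorphic on $U$.

Since $Z$ is normal, outside a subset of codimension at least two $U$ is smooth and $F$ is locally free. Taking determinants there, we find that $\Ll_{r(x-x_0)}$ is the bundle of a divisor supported on $Q$. There are only countably many such divisors.

On the other hand, $x\mapsto\Ll_x$ is the composite of a linear map $\C^n\to H^1(Z,\Oo)$ and the exponential map to the Picard group. The linear map is nonzero by hypothesis, and the exponential has countable kernel. So uncountably many bundles $\Ll_{r(x-x_0)}$ occur, a contradiction. \hfill$\Box$

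\medskip
{\sc Proof of Theorem 2.} The polar parts modulo those of functions in $\A$ form the finite-dimensional space $H^1(Z,\Oo)$. Choose $\xi_{n+1},\dots,\xi_m$ spanning it. Then $\eta_\alpha-\sum_{j>n}c_{\alpha j}\xi_j$ is the polar part of some $\lambda_\alpha\in\A$, for suitable constants $c_{\alpha j}$.

Let $\Phi$ be a basis of $M$ given by Theorem~4. Define $L(\lambda)$ and $B_j$ in $\Mat(N,\D)$ by
$$
L(\lambda)\Phi=\lambda\Phi,\qquad B_j\Phi=\partial_{x_j}\Phi,\quad j>n.
$$
The commutator of any two of the operators $L(\lambda)$ and $\partial_{x_j}-B_j$ lies in $\Mat(N,\D)$ and kills $\Phi$. Hence it is zero.

Substitute $x_j=\sum_\alpha c_{\alpha j}t_\alpha$ for $j>n$ and put
$$
\Psi=\Phi\exp\sum_\alpha t_\alpha\lambda_\alpha,\qquad
T_\alpha=\sum_{j>n}c_{\alpha j}B_j+L(\lambda_\alpha).
$$
Then $\Psi$ has the required exponential factor, $\partial_{t_\alpha}\Psi=T_\alpha\Psi$, and the commutation relations hold. The coefficients are entire because those of $B_j$ and $L(\lambda)$ lie in $R$. By base change as in Lemma~3, $\Psi$ at $t=0$ is a basis of the module of Theorem~1. \hfill$\Box$

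\bigskip
{\bf References.}
\medskip

[1] Mironov A.~E. Commutative rings of differential operators corresponding to multidimensional algebraic varieties. Siberian Math. J., Vol. 43 (2002), N. 5; arXiv:math-ph/0211006.

[2] Nakayashiki A. Structure of Baker--Akhiezer modules of principally polarized abelian varieties, commuting partial differential operators and associated integrable systems. Duke Math. J., Vol. 62 (1991), 315--358.

[3] Nakayashiki A. Commuting partial differential operators and vector bundles over abelian varieties. Amer. J. Math., Vol. 116 (1994), 65--100.

[4] Cho K., Mironov A., Nakayashiki A. Baker--Akhiezer modules on the intersections of shifted theta divisors. Publ. Res. Inst. Math. Sci., Vol. 47 (2011), 553--567.

[5] Rothstein M. Sheaves with connection on abelian varieties. Duke Math. J., Vol. 84 (1996), 565--598.

[6] Melnik I.~A., Mironov A.~E. Baker--Akhiezer modules on rational varieties. SIGMA, Vol. 6 (2010), 030.

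[7] Rothstein M. Dynamics of the Krichever construction in several variables. J. Reine Angew. Math., Vol. 572 (2004); arXiv:math/0201066.

[8] Krichever I.~M. Methods of algebraic geometry in the theory of nonlinear equations. Uspekhi Mat. Nauk, Vol. 32 (1977), N. 6, 183--208.

[9] Stafford J.~T. Module structure of Weyl algebras. J. London Math. Soc. (2), Vol. 18 (1978), 429--442.

[10] Quadrat A., Robertz D. A constructive study of the module structure of rings of partial differential operators. Acta Appl. Math., Vol. 133 (2014), 187--234.

[11] Albert C., Moser J., Philipp M. Stafford's conjecture on cyclicity of torsion modules. arXiv:2611.24577 (2026).

[12] Gromov M. Partial Differential Relations. Springer, 1986.

[13] Ben-Zvi D., Nevins T. Cusps and $\D$-modules. J. Amer. Math. Soc., Vol. 17 (2004), 155--179.

[14] Bierstone E., Milman P. Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant. Invent. Math., Vol. 128 (1997), 207--302.

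[15] Brian\c con J., Skoda H. Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\C^n$. C. R. Acad. Sci. Paris S\'er. A, Vol. 278 (1974), 949--951.

[16] Hotta R., Takeuchi K., Tanisaki T. $D$-Modules, Perverse Sheaves, and Representation Theory. Birkh\"auser, 2008.

[17] Lazarsfeld R. Positivity in Algebraic Geometry I. Springer, 2004.

[18] Grauert H. Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen. Math. Ann., Vol. 135 (1958), 263--273.

\end{document}
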